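# A short greedy proof of the Dumitrescu–Jiang coloring theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumitrescu and Jiang proved that the intersection graph of finitely many translates of a convex body in ℝⁿ, and also its complement, has chromatic number at most (n+1)ⁿ⁻¹⌈(n+1)/2⌉ times its clique number. We give a one-page proof from first principles. It shows that the neighbors of a lowest translate split into fewer than that many cliques, so both bounds follow greedily, in a slightly stronger form.

## 1. Introduction

Let $\mathcal F$ be a nonempty finite family of convex bodies. A *clique* is a subfamily whose members pairwise intersect. We write

- $\omega(\mathcal F)$ for the largest size of a clique;
- $\nu(\mathcal F)$ for the largest number of pairwise disjoint members;
- $q(\mathcal F)$ for the least number of colors in a coloring where intersecting members get different colors;
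- $\vartheta(\mathcal F)$ for the least number of cliques partitioning $\mathcal F$.

The main theorem of Dumitrescu and Jiang [1, Theorem 1] states that every finite family $\mathcal T$ of translates of a convex body in $\mathbb R^n$, $n\ge2$, satisfies

$$q(\mathcal T)\le t_n\,\omega(\mathcal T),\qquad \vartheta(\mathcal T)\le t_n\,\nu(\mathcal T),\qquad\text{where } t_n=(n+1)^{n-1}\left\lceil \tfrac{n+1}{2}\right\rceil. \tag{1}$$

### Previous results

The proof in [1] starts from the Chakerian–Stein theorem on inscribed and circumscribed parallelepipeds. It distributes the translates over a periodic system of lines, and splits them into residue classes both along and across the lines. It then shows that disjointness defines a comparability graph on each piece. Finally, it invokes the perfection of comparability graphs and of their complements, that is, the theorems of Mirsky and Dilworth. I know of no other published proof of (1) that covers every $n\ge 2$.

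Other bounds are known.

- Kostochka [3] (for $q$) and Kim and Nakprasit [4] (for $\vartheta$) had earlier obtained the factor $n(2n)^{n-1}$. This exceeds $t_n$ for every $n\ge2$.
- In the plane, $q\le3\omega-2$ [5] and $\vartheta\le3\nu-2$ [4].
- For $n=3$, the bound $\vartheta\le 24\nu$ follows by symmetrization from [2, Theorem 2]. That result rests on Smith's inequality between lattice covering and packing densities.
- Covering estimates give the factors $5^n$ and $O(3^n n\log n)$ [1, Corollary 1 and Lemma 1]. The inequality $5^n\le t_n$ holds only for $n\ge5$. For $q$ alone, a standard volume count gives the factor $3^n$.

### What is new

We prove the following statement, by one construction for all $n\ge2$.

**Theorem.** *Let $n\ge2$ and $s_n=\lfloor (n+\frac12)\,n^{n-1}\rfloor$. Every nonempty finite family $\mathcal T$ of translates of a convex body in $\mathbb R^n$ has a member $F$ such that the members meeting $F$ split into at most $s_n$ cliques. Consequently*

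$$q(\mathcal T)\le s_n(\omega(\mathcal T)-1)+1,\qquad \vartheta(\mathcal T)\le s_n(\nu(\mathcal T)-1)+1 .$$

This implies (1), because $s_n<t_n$. Indeed, $s_2=5<6=t_2$, and for $n\ge3$ the binomial theorem gives

$$2t_n\ge(n+1)^n>2n^n+\binom n2 n^{n-2}\ge(2n+1)n^{n-1}\ge 2s_n .$$

The main contribution is the proof rather than the constant. It needs no periodic decomposition, no partial order and no perfect graphs, and it quotes no external theorem. A short determinant argument takes the place of the Chakerian–Stein theorem.

The model is Peeters's argument for unit disks, in which a half-disk is cut into three sectors of diameter one ([6]; see [7] for a recent account). The new step is Lemma 1, which cuts half of the unit ball of any norm into at most $s_n$ such sectors.

The individual ingredients are classical. The coordinates are those of an Auerbach basis (see [9]). Identity (3) is the reason the body-centered cubic lattice covers efficiently in $\ell_1$. Estimate (4) is a relative of the "bow-and-arrow" inequality (see [8]). Lemma 2 is the standard greedy argument, used for homothets in [1, Section 3].

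## 2. The proof

Let $C$ be the convex body. The set $B=C-C$ is the unit ball of a norm $\|\cdot\|$, and

$$C+x \text{ meets } C+y\iff \|x-y\|\le1 .$$

All diameters below refer to this norm.

Choose $e_1,\dots,e_n\in B$ maximizing $|\det(e_1,\dots,e_n)|$, and use these vectors as the coordinate basis. Replacing $e_i$ by a point $x\in B$ multiplies the determinant by $x_i$, so $|x_i|\le1$. Together with the triangle inequality, this gives

$$\|x\|_\infty\le\|x\|\le\|x\|_1\qquad\text{for all }x\in\mathbb R^n. \tag{2}$$

**Lemma 1.** *The half-ball $B^+=\{x\in B: x_n\ge0\}$ splits into at most $s_n$ sets of diameter at most $1$.*

The idea is to push each point radially outward to the surface of the cube $[-1,1]^n$, and round it there to a vertex or a cell center of a grid.

*Proof.* Put $m=n-1$. Mark the multiples of $1/m$ in $[-1,1]$, and color the marks alternately black and white, with $\pm1$ black. There are $n$ black marks and $m$ white ones. A *label* is a point $z$ with $z_n\ge0$ such that either

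- all coordinates of $z$ are black, or
- one coordinate of $z$ is $\pm1$ and all the others are white.

*Assigning labels.* Write $x\in B^+$ as $x=\alpha u$, where $\alpha=\|x\|_\infty\le1$, $\|u\|_\infty=1$ and $u_n\ge0$. (For $x=0$, take $u=e_n$.) Choose $k$ with $|u_k|=1$, and set $b_k=w_k=u_k$.

Each other coordinate $u_i$ lies in a closed interval between two consecutive marks. Let $b_i$ be its black end and $w_i$ its white end. Since $0$ is a mark, we can arrange that $b_n,w_n\ge0$. Then $b$ and $w$ are labels, and

$$\|u-b\|_1+\|u-w\|_1=m\cdot\frac1m=1. \tag{3}$$

By (2), some $z\in\{b,w\}$ satisfies $\|u-z\|\le\frac12$. Give $x$ this label $z$.

*Points with the same label are at distance at most $1$.* Suppose that distinct points $x=\alpha u$ and $y=\beta v$, written as above, have the same label. Then $\|u-v\|\le1$. We may assume $\beta\le\alpha$, so that $0<\alpha\le1$. Since $\|x\|\le1$,

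$$\|x-y\|=\left\|\Big(1-\frac\beta\alpha\Big)x+\beta(u-v)\right\|\le1-\frac\beta\alpha+\beta\le1. \tag{4}$$

*Counting labels.* Of the $n$ nonnegative marks, let $r$ be white and $n-r$ black. There are $(n-r)n^m$ labels of the first kind. Of the second kind, $m^m$ have $z_n=1$, and $2m\cdot r\,m^{m-1}$ have $z_k=\pm1$ for some $k<n$. Since $n^m=(m+1)^m\ge2m^m$, the total is

$$(n-r)\,n^m+(2r+1)\,m^m\le\big(n+\tfrac12\big)\,n^m. \qquad\blacksquare$$

**Lemma 2.** *Let $\mathcal F$ be a nonempty finite family of convex bodies, and let $s$ be a positive integer. Suppose that every nonempty subfamily has a member $F$ such that the members of that subfamily meeting $F$ split into at most $s$ cliques. Then $q(\mathcal F)\le s(\omega(\mathcal F)-1)+1$ and $\vartheta(\mathcal F)\le s(\nu(\mathcal F)-1)+1$.*

*Proof.* Induct on $|\mathcal F|$, and take such a member $F$ of $\mathcal F$.

Each of the cliques remains a clique when $F$ is added, so $F$ meets at most $s(\omega-1)$ other members. Hence a coloring of $\mathcal F\setminus\{F\}$ with $s(\omega-1)+1$ colors extends to $F$.

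If $\nu=1$, then $\vartheta=1$. Otherwise, remove all members meeting $F$, including $F$, at a cost of at most $s$ cliques. The remaining members miss $F$, so at most $\nu-1$ of them are pairwise disjoint. By induction, or trivially if none remain, they split into at most $s(\nu-2)+1$ cliques. ∎

**Proof of the Theorem.** Choose $F=C+p\in\mathcal T$ with $p_n$ least. Every member meeting $F$ has the form $C+p+x$ with $x\in B^+$. By Lemma 1, these members split into at most $s_n$ cliques. The same holds in every nonempty subfamily, so Lemma 2 applies. ∎

## 3. A supplement on homothets

This section is not needed for the Theorem. It records that the other upper bounds of [1] also follow from Lemma 2. The lower bounds of [1] are independent and are not treated here.

Let $\kappa(K,L)$ be the least number of translates of $L$ that cover $K$, and keep $B=C-C$.

**Proposition.** *Every nonempty finite family $\mathcal H$ of positive homothets of $C$ satisfies*

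$$q(\mathcal H)\le h(\omega(\mathcal H)-1)+1,\qquad\vartheta(\mathcal H)\le h(\nu(\mathcal H)-1)+1,$$

*where $h=\min\{\kappa(B,C),\ \kappa(B,\frac12B)\}$.*

*Proof.* Both $C$ and $\frac12B$ have diameter $1$, so $B$ splits into at most $h$ sets of diameter at most $1$.

Take a smallest member of any nonempty subfamily. After a homothety of the whole space, we may assume that it is $C$. If a member $G$ meets $C$, shrink $G$ about a point of $G\cap C$ until it becomes a translate $C+x_G$. This translate lies in $G$ by convexity. It still meets $C$, so $x_G\in B$.

Members whose points $x_G$ lie in the same part of $B$ pairwise intersect, because their shrunken copies do. Now apply Lemma 2. ∎

The first term of the minimum gives [1, Theorem 2]. The second extends [1, Corollary 1] from translates to homothets. The shrinking step is known from work on piercing (see [2, 10]). The only change is that we ask for cliques rather than common points.

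The Rogers–Zong inequality [11], combined with Rogers's bound on covering density, states that convex bodies $K,L\subset\mathbb R^n$ satisfy

$$\kappa(K,L)\le\frac{\operatorname{vol}(K-L)}{\operatorname{vol}L}\,(n\ln n+n\ln\ln n+5n).$$

Taking $K=B$ and $L=\frac12B$ gives $h=O(3^n n\log n)$ for every convex body $C$. The factor obtained in [1] for homothets of a general convex body is $O(6^n\log n)$.

## References

1. A. Dumitrescu and M. Jiang, Coloring translates and homothets of a convex body, *Beitr. Algebra Geom.* 53 (2012); arXiv:1008.1360.
2. A. Dumitrescu and M. Jiang, Piercing translates and homothets of a convex body, *Algorithmica* 61 (2011); arXiv:0910.4172.
3. A. Kostochka, Coloring intersection graphs of geometric figures with a given clique number, *Contemp. Math.* 342 (2004), 127–138.
4. S.-J. Kim and K. Nakprasit, Coloring the complements of intersection graphs of geometric figures, *Discrete Math.* 308 (2008), 4589–4594.
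5. S.-J. Kim, A. Kostochka and K. Nakprasit, On the chromatic number of intersection graphs of convex sets in the plane, *Electron. J. Combin.* 11 (2004), R52.
6. R. Peeters, *On coloring j-unit sphere graphs*, Report FEW 512, Tilburg University, 1991.
7. G. D. da Fonseca and K. Dutta, A 2.05-approximation for unit disk graph coloring, arXiv:2611.31008.
8. Z. Füredi and P. A. Loeb, On the best constant for the Besicovitch covering theorem, *Proc. Amer. Math. Soc.* 121 (1994), 1063–1073.
9. H. Martini, K. J. Swanepoel and G. Weiss, The geometry of Minkowski spaces – a survey. Part I, *Expo. Math.* 19 (2001); arXiv:0708.2900.
10. M. Naszódi and S. Taschuk, On the transversal number and VC-dimension of families of positive homothets of a convex body, arXiv:0907.5223.
11. C. A. Rogers and C. Zong, Covering convex bodies by translates of convex bodies, *Mathematika* 44 (1997), 215–218.
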